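\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Clop}{\operatorname{Clop}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Coherent separations and projectivity]{A short proof of the coherent Freese--Nation characterisation of projective Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 06E05; Secondary 06E15, 54C15}
\keywords{Projective Boolean algebra, weakly projective Boolean algebra, Freese--Nation property, retract of a Cantor cube}

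\begin{document}

\begin{abstract}
Kania, Kucharski and Turek proved that the projective Boolean algebras are exactly those admitting a coherent finite-separation map on some meet-closed base. We give a short proof from Stone duality and compactness, without appeal to the structure theory of projective algebras. The base and the map are defined by explicit formulae. The same argument shows that every meet-closed $\pi$-base with such a map generates a projective subalgebra, which yields their characterisation of weak projectivity. We also prove directly their theorem that only countable algebras admit a coherent map on all non-zero elements.
\end{abstract}

\maketitle

\section{Introduction}

A Boolean algebra $A$ is called \emph{projective} when each homomorphism from $A$ to a quotient of a Boolean algebra $C$ lifts to a homomorphism from $A$ to $C$. Free algebras are projective, and so are countable ones \cite{Halmos}. Haydon, Shchepin and Koppelberg described the whole class through chains and skeletons of relatively complete subalgebras \cite{Haydon,Shchepin,Koppelberg}.

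Descriptions by finite data begin with the interpolation property of Freese and Nation \cite{FreeseNation}. Projective Boolean algebras have this property, and even its strong form, a cofinal family of pairwise commuting finite subalgebras, but neither condition is sufficient \cite{HeindorfShapiro}. Milovich obtained a characterisation by asking for commutation of all finite arities \cite{Milovich}. Kania, Kucharski and Turek \cite{KKT} obtained another by asking for a separation map on a base which is compatible with meets. This note gives a simpler proof of their theorem; the terms are defined in Section~\ref{sec:prelim}.

\begin{theoremA}[\cite{KKT}]
A Boolean algebra is projective if and only if there is a coherent finite-separation map on one of its meet-closed bases.
\end{theoremA}

We also reprove its two companions. An algebra is \emph{weakly projective} if it has a dense projective subalgebra. By a theorem of Shapiro \cite[Theorem~5.3.1]{HeindorfShapiro}, this holds exactly when its completion is isomorphic to the completion of a projective algebra. Like \cite{KKT}, we take the equivalence of these two definitions as known; it plays no part in Theorems~A and~C.

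\begin{theoremB}[\cite{KKT}]
A Boolean algebra is weakly projective if and only if there is a coherent finite-separation map on one of its meet-closed $\pi$-bases.
\end{theoremB}

\begin{theoremC}[\cite{KKT}]
A Boolean algebra is countable if and only if there is a coherent finite-separation map on the set of all its non-zero elements.
\end{theoremC}

In \cite{KKT}, both directions of Theorem~A invoke the Haydon--Shchepin--Koppelberg structure theorem. The base and the map are then built by a transfinite induction with five invariants, in which the map is redefined at every stage and is reassembled at limits from jump sets and blocks of ordinals.

Here the base consists of the cylinder sets over certain finite sets of coordinates in a retract of a Cantor cube. A gluing lemma shows that each such cylinder has a least defining set, and that disjoint cylinders disagree at a coordinate common to their defining sets. The first fact gives coherence and the second gives separation. The map is defined once, by formula~\eqref{eq:s}. For the converse we write down a retraction. Since a separation map already expresses complements as finite joins, by~\eqref{eq:complement}, this works for $\pi$-bases too, and Theorem~B needs no separate argument with regular subalgebras. Our proof of Theorem~C uses neither Theorem~A nor the $\Delta$-system argument of \cite{KKT}.

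Several ingredients are known, although we prove them in the form required. Proposition~\ref{prop:retract} is a coordinate version of the Haydon--Koppelberg filtration theorem \cite[Theorem~2.8]{Koppelberg}. Its proof combines the usual retraction of the Cantor set onto a closed subset with a standard closing-off argument; compare Kaplansky \cite{Kaplansky} and Kubi\'s \cite{Kubis}. Our saturated sets are a finite version of a device of Hill \cite{Hill}, and their finiteness is observed in \cite{Milovich}. Lemma~\ref{lem:glue} is a pointwise form of the strong Freese--Nation property of projective algebras \cite{HeindorfShapiro,Milovich}. The last step of Proposition~\ref{prop:generated} adapts the usual passage from separation to relative completeness, as in \cite[Lemma~2.8]{KKT}.

Section~\ref{sec:prelim} contains the definitions and a lemma on well-orderings. Theorems~A, B and~C are proved in Sections~\ref{sec:proj}, \ref{sec:weak} and~\ref{sec:global}, and Section~\ref{sec:further} notes two by-products.

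\section{Preliminaries}\label{sec:prelim}

Boolean algebras are assumed to satisfy $0\neq1$, and $A^+=A\setminus\{0\}$. For $Z\subseteq A$, let $\langle Z\rangle$ be the subalgebra generated by $Z$, and let $Z^\wedge$ be the set of non-zero meets of non-empty finite subsets of $Z$. A set $X\subseteq A^+$ is \emph{meet-closed} if $X^\wedge=X$. It is a \emph{base} if each element of $A^+$ is the join of finitely many pairwise disjoint members of $X$, and a \emph{$\pi$-base} if each element of $A^+$ lies above a member of $X$.

\begin{definition}[\cite{KKT}]
A \emph{coherent finite-separation map} on a meet-closed set $X\subseteq A^+$ is a map $s\colon X\to[X]^{<\omega}$ such that, for all $a,b\in X$:
\begin{enumerate}
\item[(S)] if $a\wedge b=0$, then $a\leqslant c$ and $b\leqslant d$ for some disjoint $c,d\in s(a)\cap s(b)$;
\item[(C)] if $a\wedge b>0$, then $s(a\wedge b)\subseteq(s(a)\cup s(b))^\wedge$.
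\end{enumerate}
\end{definition}

It is immediate from the lifting property that the projective algebras are the retracts of free algebras. By Stone duality they are, up to isomorphism, the algebras $\Clop(K)$ of clopen subsets of retracts $K$ of Cantor cubes $2^Y$. By compactness, membership in a clopen subset of a closed set $K\subseteq2^Y$ depends on finitely many coordinates.

For $p,q\in2^Y$ and $S\subseteq Y$, we write $p\equiv_S q$ if $p$ and $q$ agree on $S$. When $Y$ is ordered, $\equiv_{<y}$ and $\equiv_{\leqslant y}$ denote agreement on the corresponding initial segments. Given $N\colon Y\to[Y]^{<\omega}$, put $N[Z]=\bigcup_{z\in Z}N(z)$, and call $Z\subseteq Y$ \emph{$N$-invariant} if $N[Z]\subseteq Z$.

\begin{lemma}\label{lem:order}
For every $N\colon Y\to[Y]^{<\omega}$ there is a well-ordering of $Y$ such that, for each $y\in Y$,
\[
  \{z:z\leqslant y\}=Z\cup E
\]
with $Z$ an $N$-invariant set, $E$ a finite set, and $y\in E\setminus Z$.
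\end{lemma}

\begin{proof}
Enumerate $Y$ as $(y_\alpha)_{\alpha<\kappa}$. The least $N$-invariant set $C_\alpha$ containing $y_\alpha$ is countable, and $Z_\alpha=\bigcup_{\beta<\alpha}C_\beta$ is $N$-invariant. The blocks $C_\alpha\setminus Z_\alpha$ are disjoint and cover $Y$. Order each block in type at most $\omega$, and arrange the blocks by their indices. For $y\in C_\alpha\setminus Z_\alpha$, take $Z=Z_\alpha$ and $E=\{z\in C_\alpha\setminus Z_\alpha:z\leqslant y\}$.
\end{proof}

\section{Projective Boolean algebras}\label{sec:proj}

Both directions of Theorem~A pass through the following condition. It says that, when a point of $K$ is chosen one coordinate at a time, the values available at each coordinate depend on finitely many earlier choices.

\begin{definition}
Let $Y$ be well-ordered. A set $K\subseteq2^Y$ has \emph{finite memory} if for each $y\in Y$ there is a finite set $D(y)\subseteq\{z:z<y\}$ such that
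\begin{enumerate}
\item[(M)] whenever $p,q\in K$ and $p\equiv_{D(y)}q$, some $u\in K$ satisfies $u\equiv_{<y}q$ and $u(y)=p(y)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:retract}
A non-empty closed set $K\subseteq2^Y$ is a retract of $2^Y$ if and only if it has finite memory for some well-ordering of $Y$.
\end{proposition}

\begin{proof}
Let $r\colon2^Y\to K$ be a retraction. For $z\in Y$, choose a finite set $N(z)$ such that $r(w)(z)$ depends only on the restriction of $w$ to $N(z)$. Well-order $Y$ by Lemma~\ref{lem:order}. Fix $y$, with its sets $Z$ and $E$, and put
\[
  D(y)=\{z\in E\cup N[E]:z<y\}.
\]
Given $p,q\in K$ with $p\equiv_{D(y)}q$, let $w$ equal $q$ on $Z$ and $p$ elsewhere, and put $u=r(w)$. Since $Z$ is $N$-invariant, $u\equiv_Z r(q)=q$. Since $N[E]\cap Z\subseteq D(y)$, we have $w\equiv_{N[E]}p$, and so $u\equiv_E r(p)=p$. As $p$ and $q$ agree on $E\setminus\{y\}$, the point $u$ is as required in (M).

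Conversely, let $K$ have finite memory. For $w\in2^Y$, define $v=r(w)$ recursively by
\[
  v(y)=\begin{cases}
    w(y),&\text{if some $p\in K$ satisfies $p\equiv_{D(y)}v$ and $p(y)=w(y)$},\\
    1-w(y),&\text{otherwise}.
  \end{cases}
\]
Thus $v(y)$ is a function of $w(y)$ and of the finitely many values $v(z)$, $z\in D(y)$. By induction it depends on finitely many coordinates of $w$, so $r$ is continuous. If $w\in K$, then induction with $p=w$ gives $r(w)=w$.

It remains to see that $v\in K$ for every $w$. The closed sets $K_y=\{u\in K:u\equiv_{\leqslant y}v\}$ decrease, so by compactness it is enough to show that they are non-empty. If $K_z\neq\emptyset$ for all $z<y$, compactness gives $q\in K$ with $q\equiv_{<y}v$. In the first case of the definition of $v(y)$, (M) applied to $p$ and $q$ gives a point of $K_y$. In the second case $q(y)\neq w(y)$, so $q\in K_y$.
\end{proof}

We first obtain projectivity from a coherent map.

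\begin{proposition}\label{prop:generated}
If $s$ is a coherent finite-separation map on a meet-closed $\pi$-base $X$ of a Boolean algebra, then $\langle X\rangle$ is projective.
\end{proposition}

\begin{proof}
For every $x\in X$,
\begin{equation}\label{eq:complement}
  -x=\bigvee\{d\in s(x):d\wedge x=0\}.
\end{equation}
Indeed, by (S) every member of $X$ below $-x$ lies below this finite join, and $X$ is a $\pi$-base. For an $s$-invariant set $Z\subseteq X$ we now have two facts.
\begin{enumerate}
\item[(i)] If $Z\neq\emptyset$, then every element of $\langle Z\rangle$ is a finite join of members of $Z^\wedge$. To see this, write it in disjunctive normal form, remove the complements by \eqref{eq:complement}, and distribute.
\item[(ii)] If $b\in Z^\wedge$, then $s(b)\subseteq Z^\wedge$. This follows from (C) by induction on the number of factors of $b$.
\end{enumerate}

Identify $\langle X\rangle$ with $\Clop(K)$, where its Stone space $K$ is embedded in $2^X$ so that $x=\{p\in K:p(x)=1\}$ for $x\in X$. Well-order $X$ by Lemma~\ref{lem:order} with $N=s$. By Proposition~\ref{prop:retract}, it suffices to show that $K$ has finite memory.

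Fix $y\in X$, with its sets $Z$ and $E$. By (i), applied to $X$ itself, $K$ has a finite cover $\mathcal U\subseteq X$ each member of which lies in an atom of $\langle E\rangle$. Choose a finite set $F\subseteq Z$ with
\[
  s(a)\cap Z^\wedge\subseteq F^\wedge\qquad(a\in\mathcal U),
\]
and put $D(y)=F\cup(E\setminus\{y\})$.

Let $p,q\in K$ satisfy $p\equiv_{D(y)}q$, and choose $a\in\mathcal U$ containing $p$. All points of $a$ agree with $p$ on $E$, so any $u\in a$ with $u\equiv_Z q$ is as required in (M). Suppose that there is no such $u$. Then $Z\neq\emptyset$ and, by compactness, some element of $\langle Z\rangle$ contains $q$ and misses $a$. By (i), some $b\in Z^\wedge$ does the same. Now (S) gives $c\in s(a)\cap s(b)$ which includes $a$ and misses $b$. By (ii), $c\in s(a)\cap Z^\wedge\subseteq F^\wedge$. But $p\in c$ and $q\notin c$, contrary to $p\equiv_F q$.
\end{proof}

For the other direction, let $K\subseteq2^Y$ have finite memory, witnessed by $D$. Call a subset of $Y$ \emph{saturated} if it is finite and $D$-invariant. The union and the intersection of two saturated sets are saturated. By induction on $y$, the set
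\[
  \widehat y=\{y\}\cup\bigcup_{z\in D(y)}\widehat z
\]
is finite and is the least saturated set containing $y$. Hence every finite subset of $Y$ lies in a saturated set.

\begin{lemma}[Gluing]\label{lem:glue}
If $S,T$ are saturated and $p,q\in K$ satisfy $p\equiv_{S\cap T}q$, then some $u\in K$ satisfies $u\equiv_S p$ and $u\equiv_T q$.
\end{lemma}

\begin{proof}
We use induction on $|S\cup T|$, the empty case being trivial. Let $y=\max(S\cup T)$; by symmetry, assume that $y\in S$. The sets $S\setminus\{y\}$ and $T\setminus\{y\}$ are saturated, so some $v\in K$ agrees with $p$ on the first and with $q$ on the second. Since $D(y)\subseteq S\setminus\{y\}$, (M) gives $u\in K$ with $u\equiv_{<y}v$ and $u(y)=p(y)$. This point works, because $p(y)=q(y)$ if $y\in T$.
\end{proof}

\begin{proposition}\label{prop:base}
Every projective Boolean algebra has a meet-closed base with a coherent finite-separation map.
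\end{proposition}

\begin{proof}
By Proposition~\ref{prop:retract}, we may take the algebra to be $\Clop(K)$, where $K\subseteq2^Y$ is closed and has finite memory. For saturated $S$, let $\Pi(S)$ be the finite partition of $K$ into $\equiv_S$-classes, and put
\[
  X=\bigcup\{\Pi(S):S\text{ is saturated}\}.
\]
Every clopen set is a union of members of a single $\Pi(S)$, so $X$ is a base. If $a\in\Pi(S)$ meets $b\in\Pi(T)$, then $a\cap b\in\Pi(S\cup T)$, so $X$ is meet-closed.

If $a\in\Pi(S)\cap\Pi(T)$, then $a\in\Pi(S\cap T)$. Indeed, let $p\in a$ and $q\in K$ agree on $S\cap T$. Lemma~\ref{lem:glue} gives $u\in K$ with $p\equiv_S u\equiv_T q$, so first $u\in a$ and then $q\in a$. Consequently, each $a\in X$ has a least saturated set $S_a$ with $a\in\Pi(S_a)$. Define
\begin{equation}\label{eq:s}
  s(a)=\bigcup_{y\in S_a}\Pi(\widehat y)\in[X]^{<\omega}.
\end{equation}

If $a,b\in X$ meet, then $S_{a\cap b}\subseteq S_a\cup S_b$ by minimality. Hence $s(a\cap b)\subseteq s(a)\cup s(b)$, which gives (C).

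If $a,b\in X$ are disjoint, pick $p\in a$ and $q\in b$. Then $p(y)\neq q(y)$ for some $y\in S_a\cap S_b$, since otherwise Lemma~\ref{lem:glue} would give a point of $a\cap b$. The members $c,d$ of $\Pi(\widehat y)$ containing $p,q$, respectively, are therefore disjoint, and both belong to $s(a)\cap s(b)$. As $\widehat y\subseteq S_a\cap S_b$, we have $a\subseteq c$ and $b\subseteq d$. This gives (S).
\end{proof}

\begin{proof}[Proof of Theorem~A]
Necessity is Proposition~\ref{prop:base}. A base is a $\pi$-base which generates the algebra, so sufficiency follows from Proposition~\ref{prop:generated}.
\end{proof}

\section{Weakly projective Boolean algebras}\label{sec:weak}

\begin{proof}[Proof of Theorem~B]
If a meet-closed $\pi$-base $X$ of $A$ has a coherent finite-separation map, then $\langle X\rangle$ is projective by Proposition~\ref{prop:generated}. It is dense in $A$, and in particular has the same completion. For the converse we argue as in \cite{KKT}: apply Proposition~\ref{prop:base} to a dense projective subalgebra of $A$, and note that its bases are $\pi$-bases of $A$.
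\end{proof}

\section{Coherent maps on all non-zero elements}\label{sec:global}

\begin{proof}[Proof of Theorem~C]
For countable $A$ we use the map of \cite{KKT}. Let $A$ be the union of finite subalgebras $A_0\subseteq A_1\subseteq\cdots$, and put $s(a)=A_n^+$ for the least $n$ with $a\in A_n$. Given $a,b\in A^+$, we may assume that $s(a)\subseteq s(b)$. If $a\wedge b=0$, then the pair $a,-a$ witnesses (S). Otherwise $s(a\wedge b)\subseteq s(b)$, which gives (C).

Conversely, let $s$ be a coherent finite-separation map on $A^+$. Applying (S) to $x$ and $-x$ shows that
\begin{equation}\label{eq:self}
  -x\in s(x)\qquad(0<x<1).
\end{equation}
Take a countable subalgebra $B$ closed under $s$ and under a function which splits each non-zero non-atom of $A$ into two non-zero parts. Thus $s(b)\subseteq B$ for $b\in B^+$, and every atom of $B$ is an atom of $A$. We show that $B=A$.

Suppose that $a\in A\setminus B$, and put
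\[
  c_0=\bigvee\{c\in B\cap s(a):c\leqslant-a\},\qquad
  c_1=\bigvee\{c\in B\cap s(-a):c\leqslant a\}.
\]
Then $c_0\vee c_1\neq1$, as otherwise $a=c_1\in B$. So the set
\[
  I=\{b\in B^+:b\wedge(c_0\vee c_1)=0\}
\]
is non-empty. By (S), a member of $B^+$ disjoint from $a$ lies below $c_0$, and one disjoint from $-a$ lies below $c_1$. Hence every member of $I$ meets both $a$ and $-a$. It follows that $I$ contains no atom of $B$, and so is infinite. It also follows that $b\mapsto a\wedge b$ is injective on $I$, because the symmetric difference of distinct members of $I$ is in $I$.

Let $b\in I$. By \eqref{eq:self} and (C), the element $-(a\wedge b)\neq1$ is a meet of members of $s(a)\cup s(b)$. If a factor $w$ belongs to $s(b)\subseteq B$, then $w=1$, since otherwise $-w\leqslant a\wedge b$ would be a member of $I$ disjoint from $-a$. Therefore $-(a\wedge b)\in s(a)^\wedge$. We have mapped the infinite set $I$ injectively into the finite set $s(a)^\wedge$, a contradiction.
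\end{proof}

\section{Further remarks}\label{sec:further}

The proofs show that Theorems~A and~B do not depend on the exact form of coherence.

\begin{remark}
Both theorems remain true if the conclusion of (C) is strengthened to $s(a\wedge b)\subseteq s(a)\cup s(b)$, since the map \eqref{eq:s} has this property.
\end{remark}

\begin{remark}
They also remain true if the conclusion of (C) is weakened to $s(a\wedge b)\subseteq\langle s(a)\cup s(b)\rangle$. In the proof of Proposition~\ref{prop:generated}, fact (ii) then reads $s(b)\subseteq\langle Z\rangle$, and one chooses $F$ with $s(a)\cap\langle Z\rangle\subseteq\langle F\rangle$ for $a\in\mathcal U$. The final contradiction is unchanged, as no element of $\langle F\rangle$ separates points which agree on $F$.
\end{remark}

\end{document}
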